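\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Born limit for inverse scattering on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ando's theorem that a finitely supported potential on
the hexagonal lattice can be computed from the scattering matrix at all
energies. Along suitable curves of complex momenta, the scattering amplitude
has a finite limit at infinite energy. This limit is a Laurent polynomial
whose coefficients are the sums of the potential over the two ends of an edge.
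The reconstruction is therefore linear, and needs no induction over the
support. The argument also covers the triangle lattice.
\end{abstract}

\medskip{\it Mathematics Subject Classification{\rm :}}
35P25, 39A12, 47B39, 81U40

\section{Introduction}

The inverse problem for Schr\"odinger operators in one dimension goes back to
Gel'fand and Levitan \cite{GL} and Marchenko \cite{Ma}. In higher dimensions,
the simplest solution is that of Faddeev \cite{Fa}. If the energy tends to
infinity while the momentum transfer stays fixed, then the scattering amplitude
tends to the Fourier transform of the potential.

On a lattice the spectrum is bounded, so this limit cannot be taken through
real energies. A result for multidimensional discrete operators was announced
by Eskina \cite{Es}. Isozaki and Korotyaev \cite{IK} reconstructed finitely
supported potentials on $\Z^n$ by continuing the amplitude to large complex
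energies, and Ando \cite{An} extended their method to the hexagonal lattice,
the tight binding model of graphene. A second approach proves that the
scattering matrix is equivalent to the Dirichlet-to-Neumann map of a finite
subgraph, and then solves an inverse boundary value problem. See Isozaki and
Morioka \cite{IM}, Ando, Isozaki and Morioka \cite{AIM}, and Bl{\aa}sten,
Exner, Isozaki, Lassas and Lu \cite{BEILL}. That approach rests on a Rellich
type theorem and on the spectral theory of exterior domains. It also gives
results at a fixed energy and for perturbed graphs, which we do not consider.

This paper proves Ando's theorem by a direct analogue of Faddeev's limit. Let
$V$ be the vertex set of the hexagonal lattice, and write $x\sim y$ for
adjacent vertices. On $l^2(V)$ we consider
\begin{equation*}
    (H_0f)(x)=\sum_{y\sim x}f(y),\qquad H=H_0+q,
\end{equation*}
where $q$ is multiplication by a real function. Thus $H_0=3(\Delta_d+1)$, with
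$\Delta_d$ the discrete Laplacian. If $q$ has finite support, then
$\sigma_{ess}(H)=\sigma(H_0)=[-3,3]$, and the scattering matrix has the form
$S(\lambda)=I-2\pi iA(\lambda)$; see Section \ref{sec:scattering}.

\begin{theorem}[Ando \cite{An}]
    \label{thm:main}
    Let $q:V\to\R$ have finite support. Then the scattering amplitudes
    $A(\lambda)$, $\lambda\in\sigma_{ess}(H)$, determine $q$ uniquely, and $q$
    can be computed from them.
\end{theorem}

In \cite{An}, the two plane wave factors in the amplitude are continued so that
they grow in the same direction. The leading term then sees only the outermost
row of the support. The rows are recovered one at a time, and at each step the
multiple scattering by the known rows has to be subtracted and the remainder
estimated. We continue the two factors so that \emph{one grows at the rate at
which the other decays}. The amplitude then converges, all multiple scattering
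disappears at once, and the limit is
\begin{equation}
    \label{eq:P}
    P(s)=\sum_{x\in V}q(x)\,s^{x_1}\overline{s}^{\,x_2}.
\end{equation}
Here $s$ is an arbitrary non-real number and $V$ is placed in $\Z^3$ as in
Section \ref{sec:lattice}. The potential is read off from $P$ and its analogues
for the other coordinates. No bound on the support has to be known.

The use of complex energies, together with the off-diagonal decay of the
resolvent, is due to \cite{IK}. The description of the lattice by three
coordinates is also known; see Cotfas \cite{Co}. Our contribution is the choice
of continuation that leads to \eqref{eq:P}, and the recovery of $q$ from it. We
know \cite{Es} only through the accounts in \cite{IM,AIM}, and make no priority
claim for the analogous limit on $\Z^n$. The only result of scattering theory
that we quote is the Kato--Rosenblum theorem, which is needed to define
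$S(\lambda)$.

Sections \ref{sec:lattice} and \ref{sec:scattering} set up the direct problem.
Sections \ref{sec:continuation} and \ref{sec:resolvent} contain one lemma each,
and Section \ref{sec:proof} deduces the theorem. Section \ref{sec:triangle}
treats the triangle lattice. For completeness, the Appendix derives the
standard formula for the amplitude.

\section{Discrete Schr\"odinger operators on the hexagonal lattice}
\label{sec:lattice}

\subsection{Preliminaries}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. We take
\begin{equation*}
    V=\{x\in\Z^3;\ x_1+x_2+x_3\in\{0,1\}\}.
\end{equation*}
The neighbours of $x$ are the three points $x+e_j$ if its coordinate sum is
$0$, and the three points $x-e_j$ if its coordinate sum is $1$. We write
$d(x,y)$ for the graph distance, and $K(x,y)$ for the matrix entries of an
operator $K$ on $l^2(V)$.

To pass to the usual two-component description, put, for $n\in\Z^2$ and
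$\xi\in\mathbb{T}^2=\R^2/(2\pi\Z)^2$,
\begin{equation*}
    f_j(n)=f(-n_1,-n_2,n_1+n_2+j-1),\qquad
    F_j(\xi)=\sum_{n\in\Z^2}f_j(n)e^{in\xi},\qquad j=1,2.
\end{equation*}
Then $H_0$ sends $(F_1,F_2)$ to $(\alpha F_2,\overline{\alpha}F_1)$, where
$\alpha(\xi)=1+e^{i\xi_1}+e^{i\xi_2}$. This is the free Hamiltonian of
\cite{An}. We put $p=|\alpha|$.

\subsection{Plane waves}

For $\zeta\in(\C\setminus\{0\})^3$ and $x\in\Z^3$, write
$\zeta^x=\zeta_1^{x_1}\zeta_2^{x_2}\zeta_3^{x_3}$. For
$\lambda\in I_0=(-3,3)\setminus\{0,\pm1\}$, let
\begin{equation*}
    \M_\lambda=\{\zeta\in\C^3;\ |\zeta_1|=|\zeta_2|=|\zeta_3|=1,\
    \zeta_1+\zeta_2+\zeta_3=\lambda\}.
\end{equation*}
If $\zeta\in\M_\lambda$, then also $\sum_j\zeta_j^{-1}=\lambda$. Hence the
functions $x\mapsto\zeta^{\pm x}$ solve $H_0u=\lambda u$. We identify
$\M_\lambda$ with the level set $\{p=|\lambda|\}\subset\mathbb{T}^2$ by the
bijection
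\begin{equation}
    \label{eq:dictionary}
    \zeta=\frac{\lambda}{\alpha(\xi)}\,(e^{i\xi_1},e^{i\xi_2},1).
\end{equation}
On this set $\partial p^2/\partial\xi_j=-2\lambda\operatorname{Im}\zeta_j$ for
$j=1,2$. At a critical point, all three $\zeta_j$ would therefore be $\pm1$,
and $\lambda$ would be an odd integer. So $\nabla p\neq0$ on $\M_\lambda$, which
is thus a compact real-analytic curve. We give it the measure
$d\mu_\lambda=(8\pi^2|\nabla p|)^{-1}d\ell$, where $d\ell$ is arc length in
$\mathbb{T}^2$.

\section{Spectral representation and scattering matrix}
\label{sec:scattering}

\subsection{Spectral representation}

For finitely supported $f$ and $\zeta\in\M_\lambda$, put
\begin{equation*}
    (\F_0f)(\lambda,\zeta)=\sum_{x\in V}\zeta^{-x}f(x)
    =F_1(\xi)+\frac{\alpha(\xi)}{\lambda}F_2(\xi).
\end{equation*}
The map $(F_1,F_2)\mapsto2^{-1/2}(F_1+\alpha F_2/p,\ F_1-\alpha F_2/p)$ is
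unitary on $\C^2$ wherever $p\ne0$. By Parseval's identity and the coarea
formula, $\F_0$ extends to a unitary operator from $l^2(V)$ onto
$\int_{I_0}^{\oplus}L^2(\M_\lambda,d\mu_\lambda)\,d\lambda$. It turns $H_0$ into
multiplication by $\lambda$.

\subsection{Scattering matrix}

From now on $\Omega=\operatorname{supp}q$ is finite. The operator $H_0$ is
absolutely continuous and $q$ is of trace class. By the Kato--Rosenblum theorem
\cite[Theorem XI.8]{RS}, the wave operators
$W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are isometries
onto the absolutely continuous subspace of $H$. The scattering operator
$S=W_+^*W_-$ commutes with $H_0$, and the scattering amplitude is defined by
\begin{equation*}
    \F_0S\F_0^*=\int_{I_0}^{\oplus}S(\lambda)\,d\lambda,\qquad
    S(\lambda)=I-2\pi iA(\lambda).
\end{equation*}

For $z\in\C_+=\{\operatorname{Im}z>0\}$, let $R_0(z)=(H_0-z)^{-1}$,
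$R(z)=(H-z)^{-1}$ and
\begin{equation*}
    T(z)=q-qR(z)q.
\end{equation*}
We view $T(z)$ as a finite matrix indexed by $\Omega$.

\begin{lemma}
    \label{lem:T}
    $T(z)$ is analytic in $\C_+$ and continues meromorphically across $I_0$.
\end{lemma}
\begin{proof}
    The first claim is clear. By the spectral representation,
    \begin{equation*}
        R_0(z;x,y)=\int_{-3}^{3}\frac{\rho(\lambda)}{\lambda-z}\,d\lambda,
        \qquad\rho(\lambda)=\int_{\M_\lambda}\zeta^{x-y}\,d\mu_\lambda(\zeta).
    \end{equation*}
    The function $\rho$ is real-analytic on $I_0$, because the real-analytic
    flow of $\nabla p/|\nabla p|^2$ carries each of these level curves onto the
    nearby ones. Pushing the path of integration slightly downwards near a
    point of $I_0$ continues $R_0(z;x,y)$ analytically across that point.

    The resolvent equation gives $(I+qR_0(z))T(z)=q$ on $l^2(\Omega)$. Since
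    $q$ is invertible on $l^2(\Omega)$, so is $I+qR_0(z)$ for $z\in\C_+$.
    Cramer's rule now gives the continuation of $T$.
\end{proof}

The next formula is the usual one of stationary scattering theory. It is proved
in the Appendix.

\begin{lemma}
    \label{lem:A}
    For almost every $\lambda\in I_0$, the operator $A(\lambda)$ has the
    integral kernel
    \begin{equation}
        \label{eq:A}
        A(\lambda;\zeta,\eta)
        =\sum_{x,y\in\Omega}\zeta^{-x}\,T(\lambda+i0;x,y)\,\eta^{y},
        \qquad\zeta,\eta\in\M_\lambda.
    \end{equation}
\end{lemma}

Away from the discrete set of poles of $T$, the right-hand side is continuous
in $(\lambda,\zeta,\eta)$. Its pointwise values are therefore given by the data
in Theorem \ref{thm:main}.

\begin{rem}
    The spectral representation in \cite{An} is $\C^2$-valued. It equals ours
    multiplied by the vector $(4\pi)^{-1}(1,\zeta_3)$. Hence \eqref{eq:A} is
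    the entry $A_{11}$ of the matrix kernel used there, up to a known
    normalizing factor.
\end{rem}

\section{Analytic continuation}
\label{sec:continuation}

We continue \eqref{eq:dictionary} in the energy while keeping
$\xi_1-\xi_2=2\theta$ fixed.

\begin{lemma}
    \label{lem:zeta}
    Let $|\theta|<\pi/2$ and $J_\theta=(1,1+2\cos\theta)\subset I_0$. There is
    a function $\zeta(z,\theta)\in(\C\setminus\{0\})^3$, analytic in $z$ in a
    neighbourhood of $\C_+\cup J_\theta$, such that
    \begin{enumerate}
    \item $\zeta(\lambda,\theta)\in\M_\lambda$ for $\lambda\in J_\theta$;
    \item as $z\to\infty$ in $\C_+$,
        \begin{equation}
            \label{eq:asymptotics}
            \frac{\zeta_1}{z}\to\frac{1+i\tan\theta}{2},\qquad
            \frac{\zeta_2}{z}\to\frac{1-i\tan\theta}{2},\qquad
            z\zeta_3\to1.
        \end{equation}
    \end{enumerate}
\end{lemma}
\begin{proof}
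    Put $c=2\cos\theta\in(0,2]$, and consider the quadratic equation in $w$
    \begin{equation}
        \label{eq:w}
        (1+cw)(1+cw^{-1})=z^2,\quad\text{that is,}\quad
        w+w^{-1}=\frac{z^2-1-c^2}{c}.
    \end{equation}
    If a root has modulus one, then $z^2=|1+cw|^2$ and $z$ is real. So for
    $z\in\C_+$ exactly one root $w(z)$ satisfies $|w|>1$. It is simple, and
    hence analytic in $z$. For $z\in J_\theta$, the last fraction in
    \eqref{eq:w} lies in $(-2,2)$, so the roots are distinct and of modulus
    one. Thus $w(z)$ continues analytically across $J_\theta$. Define
    \begin{equation*}
        \zeta(z,\theta)=\frac{z}{1+cw}\,(we^{i\theta},we^{-i\theta},1),
    \end{equation*}
    where $1+cw\ne0$ by \eqref{eq:w}. The components add up to $z$. On
    $J_\theta$ we have $|w|=1$ and $|1+cw|=|z|$, which proves the first
    statement. As $z\to\infty$ in $\C_+$, \eqref{eq:w} and $|w|>1$ give
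    $cw/z^2\to1$. This proves the second, since
    $e^{\pm i\theta}/c=(1\pm i\tan\theta)/2$.
\end{proof}

\section{Resolvent estimate}
\label{sec:resolvent}

\begin{lemma}
    \label{lem:R}
    For fixed $x,y\in V$, we have $R(z;x,y)=\mathcal{O}(|z|^{-d(x,y)-1})$ as
    $z\to\infty$.
\end{lemma}
\begin{proof}
    For $|z|>\|H\|$ we have $R(z)=-\sum_{k\ge0}z^{-k-1}H^k$. Since $H$ couples
    only equal or adjacent vertices, $H^k(x,y)=0$ for $k<d(x,y)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\theta,\theta'\in(-\pi/2,\pi/2)$, and put
\begin{equation}
    \label{eq:B}
    B(z,\theta,\theta')=\sum_{x,y\in\Omega}
    \zeta(z,\theta)^{-x}\,T(z;x,y)\,\zeta(z,\theta')^{y}.
\end{equation}
By Lemmas \ref{lem:T} and \ref{lem:zeta}, this function of $z$ is analytic in
$\C_+$ and meromorphic across the non-empty interval
$J=J_\theta\cap J_{\theta'}$. By \eqref{eq:A}, it equals
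$A(\lambda;\zeta(\lambda,\theta),\zeta(\lambda,\theta'))$ at every
$\lambda\in J$ that is not a pole of $T$. The scattering amplitude thus gives
the Taylor series of $B$ at such a point, and analytic continuation gives $B$
throughout $\C_+$.

\begin{prop}
    \label{prop:Born}
    With $P$ as in \eqref{eq:P},
    \begin{equation*}
        \lim_{N\to\infty}B(iN,\theta,\theta')=P(s),\qquad
        s=\frac{1+i\tan\theta'}{1+i\tan\theta}.
    \end{equation*}
\end{prop}
\begin{proof}
    Write $\zeta=\zeta(iN,\theta)$ and $\eta=\zeta(iN,\theta')$. By the
    definition of $T$,
    \begin{equation*}
        B(iN,\theta,\theta')=\sum_{x\in\Omega}q(x)\,\zeta^{-x}\eta^{x}
        \Bigl(1-\sum_{y\in\Omega}R(iN;x,y)\,q(y)\,\eta^{y-x}\Bigr).
    \end{equation*}
    By \eqref{eq:asymptotics}, the ratios $\eta_j/\zeta_j$ tend to $s$,
    $\overline{s}$ and $1$, so
    $\zeta^{-x}\eta^x\to s^{x_1}\overline{s}^{\,x_2}$. Also by
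    \eqref{eq:asymptotics}, each $\eta_j^{\pm1}$ is $\mathcal{O}(N)$. A shortest
    path from $x$ to $y$ writes $\eta^{y-x}$ as a product of $d(x,y)$ such
    factors, so $\eta^{y-x}=\mathcal{O}(N^{d(x,y)})$. By Lemma \ref{lem:R},
    every term of the finite inner sum is $\mathcal{O}(N^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Every non-real $s$ occurs in Proposition \ref{prop:Born}: take
    \begin{equation}
        \label{eq:angles}
        \tan\theta=\frac{\operatorname{Re}s-1}{\operatorname{Im}s},\qquad
        \tan\theta'=\operatorname{Im}s+\operatorname{Re}s\,\tan\theta.
    \end{equation}
    So we have computed $P$ on $\C\setminus\R$. Now
    \begin{equation*}
        P(re^{i\tau})=\sum_{m,n\in\Z}Q_{mn}\,r^{m+n}e^{i(m-n)\tau},
    \end{equation*}
    where
    \begin{equation*}
        Q_{mn}=q(m,n,-m-n)+q(m,n,1-m-n).
    \end{equation*}
    Hence $Q_{mn}$ is the coefficient of $r^{m+n}$ in the known Laurent
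    polynomial
    \begin{equation*}
        \frac{1}{2\pi}\int_0^{2\pi}P(re^{i\tau})e^{-i(m-n)\tau}\,d\tau,
        \qquad r>0.
    \end{equation*}
    This gives $q(x)+q(y)$ for every edge $\{x,y\}$ parallel to $e_3$.

    The set $\M_\lambda$ is invariant under permutations of the coordinates. We
    may therefore apply one permutation to the components of both
    $\zeta(z,\theta)$ and $\zeta(z,\theta')$ in \eqref{eq:B}. The same argument
    then gives $q(x)+q(y)$ for the edges parallel to $e_1$ and to $e_2$.

    Finally, given $x\in V$, choose an infinite path
    $x=x^{(0)}\sim x^{(1)}\sim\cdots$ of distinct vertices. Since
    $q(x^{(k)})=0$ for large $k$,
    \begin{equation*}
        q(x)=\sum_{k\ge0}(-1)^k\bigl(q(x^{(k)})+q(x^{(k+1)})\bigr).
    \end{equation*}
    This is a finite sum of known terms.
\end{proof}

\begin{rem}
    The energies in any non-empty open interval $U\subset(-3,3)$ suffice. The
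    proof of Lemma \ref{lem:zeta} continues $\zeta(z,\theta)$ across the whole
    set $\{\lambda\in\R;\ |1-c|<|\lambda|<1+c\}$. A fixed point of $U\cap I_0$
    lies in this set for all $\theta$ in some open interval. By
    \eqref{eq:angles}, we then know $P$ on a non-empty open set. This determines
    $P$, which is real-analytic on $\C\setminus\{0\}$.
\end{rem}

\section{The triangle lattice}
\label{sec:triangle}

Here the vertex set is $\Z^2$, and the edge vectors are $\pm(1,0)$, $\pm(0,1)$
and $\pm(1,-1)$. The adjacency operator has the symbol $p(\xi)^2-3$. We take
$I_0=(-3,6)\setminus\{-2\}$ and
\begin{equation*}
    \M_\lambda=\{(e^{i\xi_1},e^{i\xi_2});\ p(\xi)^2-3=\lambda\},\qquad
    d\mu_\lambda=(4\pi^2|\nabla p^2|)^{-1}d\ell.
\end{equation*}
With $\zeta^x=\zeta_1^{x_1}\zeta_2^{x_2}$, Lemmas \ref{lem:T}, \ref{lem:A} and
\ref{lem:R} hold with the same proofs.

In \eqref{eq:w}, replace $z^2$ by $z+3$, and put
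$\zeta(z,\theta)=(we^{i\theta},we^{-i\theta})$. As before, this is analytic in
$\C_+$ and across $J_\theta=(-2,(1+c)^2-3)$, where it takes values in
$\M_\lambda$. Now $cw/z\to1$, so the first two limits in
\eqref{eq:asymptotics} hold. In particular, $\zeta^v=\mathcal{O}(|z|)$ for
every edge vector $v$. The proof of Proposition \ref{prop:Born} gives
\begin{equation*}
    \lim_{N\to\infty}B(iN,\theta,\theta')
    =\sum_{x\in\Z^2}q(x)\,s^{x_1}\overline{s}^{\,x_2}.
\end{equation*}
In this case the coefficients are the values of $q$ themselves.

\appendix
\section{Appendix: Proof of Lemma \ref{lem:A}}

The computation is classical. Let $f,g\in l^2(V)$ be such that $\F_0f$ and
$\F_0g$ are smooth, and vanish for $\lambda$ outside a compact subset of $I_0$
that contains no pole of $T$. Such vectors are dense. Put $f(t)=e^{-itH_0}f$.
At each vertex $x$,
\begin{equation*}
    f(t)(x)=\int e^{-it\lambda}f_\lambda(x)\,d\lambda,\qquad
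    f_\lambda(x)=\int_{\M_\lambda}\eta^x(\F_0f)(\lambda,\eta)\,d\mu_\lambda(\eta).
\end{equation*}
The function $f_\lambda(x)$ is smooth and compactly supported in $\lambda$, so
$\|qf(t)\|$ decreases rapidly in $t$. We use the same notation for $g$.

Integrating the derivative of $e^{-i\tau H}e^{i\tau H_0}f(t)$ with respect to
$\tau$ gives
\begin{align*}
    W_-f(t)&=f(t)-i\lim_{\varepsilon\searrow0}
    \int_0^\infty e^{-\varepsilon\tau}e^{-i\tau H}qf(t-\tau)\,d\tau\\
    &=f(t)-\lim_{\varepsilon\searrow0}
    \int e^{-it\lambda}R(\lambda+i\varepsilon)qf_\lambda\,d\lambda.
\end{align*}
Multiplying by $q$ and using Lemma \ref{lem:T}, we obtain
\begin{equation*}
    qW_-f(t)=\int e^{-it\lambda}T(\lambda+i0)f_\lambda\,d\lambda.
\end{equation*}
Next, $S-I=(W_+-W_-)^*W_-$ and $(W_+-W_-)g=i\int_\R e^{itH}qg(t)\,dt$. Since
$e^{-itH}W_-f=W_-f(t)$, Plancherel's theorem in $t$ yields
\begin{align*}
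    ((S-I)f,g)&=-i\int_\R(qW_-f(t),g(t))\,dt\\
    &=-2\pi i\int(T(\lambda+i0)f_\lambda,g_\lambda)_{l^2(\Omega)}\,d\lambda.
\end{align*}
Inserting the definitions of $f_\lambda$ and $g_\lambda$ gives \eqref{eq:A}.
\qed

\end{document}
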